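\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}

\title{\bf Asymptotically tight upper bound on the chromatic number of the square of 3-degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the square $G^2$ of a graph $G$, two vertices are adjacent when their distance in $G$ is 1 or 2. Charpentier asked how large $\chi(G^2)$ can be when $\mad(G)<2k$. Cranston and Yu asked for the least $\alpha_k$ such that every $k$-degenerate graph with maximum degree at most $D$ satisfies $\omega(G^2)\le\alpha_kD+O(1)$, and they proved $\alpha_2=\frac52$. Kim and Lian then found the exact clique bound for $k=2$ and large $D$. For $k=3$, greedy coloring gives $5D+O(1)$ in both problems. We determine the correct coefficient. Every graph with $\mad(G)\le6$ and $\Delta(G)\le D$ satisfies
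\[
\chi(G^2)\le\tfrac{14}{3}D+O(\log D)\qquad\text{and}\qquad\omega(G^2)\le\tfrac{14}{3}D+O(1).
\]
A construction from the Fano plane gives 3-degenerate graphs with $\omega(G^2)\ge\frac{14}{3}D-38$. Hence $\alpha_3=\frac{14}{3}$, and the case $k=3$ of Charpentier's problem is solved up to a logarithmic additive term.
\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a graph $G$ is obtained by joining every two vertices of $G$ that are at distance 2. Its clique number and chromatic number satisfy
\[
\Delta(G)+1\le\omega(G^2)\le\chi(G^2)\le\Delta(G)^2+1 .
\]
In a sparse class of graphs both parameters are linear in $\Delta(G)$, and the main problem is to find the coefficient.

The best known instance is the conjecture of Wegner \cite{Wegner} that $\chi(G^2)\le\lfloor\frac32\Delta(G)\rfloor+1$ for planar graphs with $\Delta(G)\ge8$. Havet, van den Heuvel, McDiarmid, and Reed \cite{HHMR} proved it asymptotically, and a proof for large maximum degree appeared recently \cite{Wlarge}. See \cite{Survey} for a survey.

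\medskip
We write $\mad(G)$ for the largest average degree of a subgraph of $G$. A graph is \emph{$k$-degenerate} if all of its nonempty subgraphs have minimum degree at most $k$. Such a graph has $\mad(G)<2k$. The following problem goes back to Charpentier.

\begin{problem}[\cite{Ch}]\label{prob}
Fix $k\ge2$. In terms of $\Delta(G)$, how large can $\chi(G^2)$ be if $\mad(G)<2k$?
\end{problem}

For large $\Delta(G)$, Charpentier conjectured the upper bounds $2\Delta(G)$ for $k=2$ and $k\Delta(G)-k$ for $k\ge3$. Kim and Park \cite{KP} disproved both. Hocquard, Kim, and Pierron \cite{HKP} then found 2-degenerate graphs with $\omega(G^2)=\frac52\Delta(G)$. Cranston and Yu \cite{CY} proved that these cliques are largest possible up to an additive constant, and Kim and Lian removed the constant.

\begin{theorem}[\cite{KL}]\label{thm:KL}
If $D$ is sufficiently large, then $\omega(G^2)\le\frac52D$ for all 2-degenerate graphs $G$ with $\Delta(G)\le D$.
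\end{theorem}

Both \cite{CY} and \cite{KL} raise the corresponding question for larger $k$.

\begin{question}[\cite{CY}]\label{ques}
What is the least $\alpha_k$ such that $\omega(G^2)\le\alpha_kD+O(1)$ for all $k$-degenerate graphs $G$ with $\Delta(G)\le D$?
\end{question}

Greedy coloring gives the upper bound $(2k-1)D+O(1)$ in Problem~\ref{prob} and Question~\ref{ques}. The degeneracy of $G^2$ can be about this large \cite{CY}, so an improvement needs another method. For $k=3$ we know of no earlier upper bound with coefficient less than 5, even for cliques.

We find the coefficient for $k=3$. Unlike Theorem~\ref{thm:KL}, our result covers the chromatic number as well as the clique number.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every integer $D\ge2$, every graph $G$ with $\mad(G)\le6$ and $\Delta(G)\le D$ satisfies
\[
\chi(G^2)\le\frac{14}{3}D+C\log D\qquad\text{and}\qquad\omega(G^2)\le\frac{14}{3}D+C .
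\]
\end{theorem}

Construction~\ref{con} gives 3-degenerate graphs with $\omega(G^2)\ge\frac{14}3D-38$. So $\alpha_3=\frac{14}3$, and the answer to Problem~\ref{prob} for $k=3$ is $\frac{14}3\Delta(G)+O(\log\Delta(G))$.

\medskip
Section~\ref{sec:pre} contains the construction and our tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:rem} lists what is not settled here. The appendix proves a list coloring theorem that we need.

\section{Preliminaries}\label{sec:pre}

We begin with the lower bound. It has three layers, like the construction in \cite{HKP}, with a triple system on 14 points in place of $K_5$.

\begin{construction}\label{con}
Let $D\ge9$ and $m=\lfloor(D-3)/6\rfloor$. The sets $\ell_i=\{i,i+1,i+3\}$, $i\in\mathbb Z_7$, are the lines of the Fano plane. Let $T=\mathbb Z_7\times\mathbb Z_2$. A \emph{lift} of $\ell_i$ is a triple
\[
\{(i,\alpha),(i+1,\beta),(i+3,\gamma)\}\subseteq T\quad\text{with }\alpha+\beta+\gamma=0 .
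\]
There are 28 lifts, and each element of $T$ lies in six of them. A \emph{trio} consists of pairwise disjoint lifts of $\ell_j$, $\ell_{j+1}$ and $\ell_{j+3}$, for some $j$. Define $G_D$ as follows.
\begin{enumerate}[(1)]
\item Take the vertex set $T\cup S$, where $S$ consists of the pairs $(e,a)$ with $e$ a lift and $a\in\mathbb Z_m$.
\item Join $(e,a)$ to the three elements of $e$.
\item For each trio $\{e_1,e_2,e_3\}$ and each solution of $a_1+a_2+a_3=0$ in $\mathbb Z_m$, add a new vertex adjacent to $(e_1,a_1)$, $(e_2,a_2)$ and $(e_3,a_3)$.
\end{enumerate}
\end{construction}

Any two disjoint lifts lie in exactly one trio. Indeed, two lifts of the same line intersect, so disjoint lifts come from different lines. The indices of these lines lie in a unique set $\{j,j+1,j+3\}$. The lines $\ell_j,\ell_{j+1},\ell_{j+3}$ meet pairwise in three distinct points. The second coordinates of a lift can be chosen freely at any two of its points, and they determine it. So exactly one lift of the third line avoids both given lifts.

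It follows that every two vertices of $S$ have a common neighbor. A lift is disjoint from two lifts of each other line, so it lies in $12/2=6$ trios. Hence the vertices of $S$ have degree $6m+3\le D$, and those of $T$ have degree $6m$. Deleting first the vertices added in (3), then $S$, and then $T$ shows that $G_D$ is 3-degenerate. Finally, $\omega(G_D^2)\ge28m\ge\frac{14}3D-38$.

\medskip
The next definition extends the auxiliary multigraph of \cite{CY,KL}.

\begin{definition}
A \emph{$D$-system} is a pair $(H,F)$ such that
\begin{enumerate}[(1)]
\item $H$ is a 3-uniform hypergraph, with multiple edges allowed, of maximum degree at most $D$, and
\item $F$ is a graph with vertex set $E(H)$ and maximum degree at most $2D$.
\end{enumerate}
The vertices of $H$ are called \emph{points}. The \emph{conflict graph} $\Gamma=\Gamma(H,F)$ has vertex set $E(H)$. Two edges of $H$ are adjacent in $\Gamma$ if they share a point or are adjacent in $F$. Thus $\Delta(\Gamma)\le5D-3$.
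\end{definition}

\begin{lemma}\label{lem:red}
Let $\mad(G)\le6$ and $\Delta(G)\le D$. There are a $D$-system $(H,F)$ with $E(H)=V(G)$ and sets $A(v)\subseteq V(G)\setminus\{v\}$ with the following properties.
\begin{enumerate}[(1)]
\item Each set $A(v)$ has at most 12 elements, and each vertex lies in at most $D^2$ of these sets.
\item If $uv\in E(G^2)\setminus E(\Gamma(H,F))$, then $u\in A(v)$ or $v\in A(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hakimi's theorem \cite{Hakimi}, $G$ has an orientation with all outdegrees at most 3. Let the edge of $H$ that represents $v$ be the set of out-neighbors of $v$, filled up to size 3 with new points. Join two vertices in $F$ if they have a common in-neighbor. Let $A(v)$ be the set of vertices reachable from $v$ by a directed path of length 1 or 2. The degree bounds and (1) are immediate. A path of length 2 is directed, or has both arcs entering its middle vertex, or has both arcs leaving it. This gives (2).
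\end{proof}

We use the following theorem of Haxell on the strong chromatic number.

\begin{theorem}[\cite{Haxell}]\label{thm:Haxell}
Suppose that a graph has maximum degree at most $r/3$ and that its vertex set is partitioned into parts of size $r$. Then it has a proper $r$-coloring in which every part receives all $r$ colors.
\end{theorem}

We also use two standard probabilistic tools (see \cite{ES,MR}).
\begin{itemize}
\item \emph{Chernoff's bound.} If $X$ is a sum of independent 0--1 variables and has mean $m$, then $\Pr(|X-m|\ge a)\le2\exp(-a^2/(2m+a))$.
\item \emph{The local lemma.} Suppose that each of finitely many bad events is assigned at most $k$ other bad events. Suppose that it has probability at most $p$, even conditioned on the failure of any set of the remaining bad events. If $\mathrm ep(k+1)\le1$, then with positive probability no bad event occurs.
\end{itemize}

Our last tool is a list coloring theorem. A \emph{partial $L$-coloring} is a proper coloring of some of the vertices from their lists.

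\begin{theorem}\label{thm:list}
Let $0<\eps<1$ and let $D$ be sufficiently large. Let $\Gamma$ be a graph with $\Delta(\Gamma)\le5D$. Let $L$ be a list assignment such that
\[
|L(v)|\le5D\qquad\text{and}\qquad g(v):=2|L(v)|-\deg(v)\ge D
\]
for all $v$. Suppose that $\sum_{v\in Q}1/g(v)\le1-\eps$ for every set $Q$ in which each vertex is nonadjacent to at most $\eps D$ other vertices of $Q$. Then $\Gamma$ has a partial $L$-coloring in which every vertex has at most $\eps D$ uncolored neighbors.
\end{theorem}

Theorem~\ref{thm:list} is modeled on the bound $\chi_f\le(\Delta+1+\omega)/2$ of Molloy and Reed \cite{MR}, with vertex weights in the spirit of Kelly and Postle \cite{KePo}. Its proof, in the appendix, borrows three ideas. These are the uniformly random partial colorings of Molloy \cite{Molloy} and Bernshteyn \cite{Ber}, the local occupancy viewpoint of Davies, Kang, Pirot, and Sereni \cite{DKPS}, and the counting method of Kleitman and Winston \cite{KW}.

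\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Most of the work goes into the next theorem. It says that a $D$-system needs fewer than $\frac{14}3D$ colors, by a margin linear in $D$, unless some 14 points carry too many edges. Call a pair of points of a $D$-system \emph{heavy} if it lies in at least $D/100$ edges.

\begin{theorem}\label{thm:core}
There is $\eps>0$ such that the following holds for every sufficiently large real $D$ and every integer $q\ge(\frac{14}3-\eps)D$. Let $(H,F)$ be a $D$-system such that
\begin{equation}\tag{$*$}\label{star}
\text{every set of 14 points that is connected by heavy pairs contains at most $q$ edges.}
\end{equation}
Then $\Gamma(H,F)$ is $q$-colorable.
\end{theorem}

Throughout this section, $\eps$ is a sufficiently small absolute constant and $D$ is sufficiently large in terms of $\eps$. The constants in $O(\eps)$ are absolute. Degrees and neighbors of edges of $H$ refer to $\Gamma$.

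\medskip
\noindent{\bf [Outline of the proof]}
\begin{itemize}
\item A set of at least $4.6D$ edges that is almost a clique of $\Gamma$ covers at most 14 points. This gives the bound on $\omega(G^2)$ (Subsection~\ref{sub:basic}).
\item In a minimal counterexample to Theorem~\ref{thm:core}, every obstacle to Theorem~\ref{thm:list} covers at most 14 points. A recoloring argument shows that these points form a component of $H$ (Subsection~\ref{sub:over}).
\item We color these components by Theorem~\ref{thm:Haxell} and the remaining edges by Theorem~\ref{thm:list} (Subsection~\ref{sub:color}).
\item We split $V(G)$ at random into systems of logarithmic degree. This removes almost all edges of $G^2$ that are not in $\Gamma$ (Subsection~\ref{sub:final}).
\end{itemize}

\subsection{Basic framework}\label{sub:basic}

Let $(H,F)$ be a $D$-system and let $Q$ be a nonempty set of edges. Let $T$ be the set of points covered by $Q$, and put $n=|T|$ and $\nu=|Q|/D$. Let $d_aD$ be the number of edges of $Q$ through the point $a$. Let $c_{ab}D$ be the number through two distinct points $a$ and $b$. For $e\in Q$, define the \emph{deficiency} and the \emph{overlap} of $e$ by
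\[
\delta(e)=\sum_{a\in e}(1-d_a),\qquad \rho(e)=\frac1D\sum_{f\in Q}\max\{|e\cap f|-1,0\}.
\]
Then exactly $(3-\delta(e)-\rho(e))D$ edges of $Q$ meet $e$, counting $e$ itself. Let $x$ and $y$ be the averages of $\delta$ and $\rho$ over $Q$. We have
\begin{equation}\label{eq:mom}
\sum_ad_a=3\nu,\qquad\sum_ad_a^2=\nu(3-x),\qquad\sum_ad_a(1-d_a)=\nu x .
\end{equation}

Let $e=\{a,b,b'\}$. Then $\rho(e)=c_{ab}+c_{ab'}+c_{bb'}-\mu$, where $\mu D$ is the number of edges of $Q$ on these three points. Each of the three codegrees is at least $\mu$, so
\[
\rho(e)\ge c_{ab}+c_{ab'}\qquad\text{and}\qquad\rho(e)\ge\tfrac23(c_{ab}+c_{ab'}+c_{bb'}).
\]
Average the first inequality over the edges through $a$, and use $\sum_bc_{ab}=2d_a$. This gives
\begin{equation}\label{eq:point}
\text{the average of $\rho$ over the edges of $Q$ through $a$}\ \ge\ \frac1{d_a}\sum_bc_{ab}^2\ \ge\ \frac{4d_a}{n-1}.
\end{equation}
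The second inequality gives a bound that does not involve $n$.

\begin{claim}\label{cl:Phi}
For every $\lambda>0$,
\[
y\ge\Phi_\lambda(\nu,x):=\frac{4\lambda}3(3-2x)-\frac{\lambda^2}3\bigl(\nu(3-x)^2-3+3x\bigr).
\]
\end{claim}

\begin{proof}
Summing over unordered pairs of points, we have
\[
\frac32\nu y\ \ge\ \sum c_{ab}^2\ \ge\ 2\lambda\sum c_{ab}d_ad_b-\lambda^2\sum d_a^2d_b^2 .
\]
Since $d_ad_b\ge1-(1-d_a)-(1-d_b)$, we have $\sum c_{ab}d_ad_b\ge\nu(3-2x)$. Since $d_a^4\ge d_a-3d_a(1-d_a)$, the identities \eqref{eq:mom} give
\[
2\sum d_a^2d_b^2=\Bigl(\sum_ad_a^2\Bigr)^2-\sum_ad_a^4\le\nu^2(3-x)^2-3\nu(1-x).
\]
Substituting these two bounds proves the claim.
\end{proof}

Note that $\Phi_\lambda$ is nonincreasing in $\nu$ and concave in $x$.

We call $Q$ a \emph{near-clique} if each of its members is nonadjacent to at most $\eps D$ other members. In a near-clique at most $(2+\eps)D$ members are disjoint from a given member $e$. Thus
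\begin{equation}\label{eq:F}
\nu+\delta(e)+\rho(e)\le5+\eps\qquad\text{for all }e\in Q.
\end{equation}
In particular, $d_a\ge\nu-4-\eps$ for all $a\in T$. So \eqref{eq:mom} gives $\nu x\ge(\nu-4-\eps)(n-3\nu)$. The function $(\nu-4)(15-3\nu)/\nu$ is concave, and it exceeds $0.151$, $0.156$ and $0.134$ at $\nu=4.32$, $4.6$ and $4.7$, respectively. Hence a near-clique with $n\ge15$ satisfies
\begin{equation}\label{eq:fifteen}
x>0.15\ \text{ if }4.32\le\nu\le4.6,\qquad\text{and}\qquad x>0.13\ \text{ if }4.6\le\nu\le4.7 .
\end{equation}

\begin{claim}\label{cl:big}
If $Q$ is a near-clique with $\nu\ge4.6$, then $n\le14$.
\end{claim}

\begin{proof}
Let $\Theta(\nu,x)=\nu+x+\Phi_{1/6}(\nu,x)$. This function increases in both variables for $\nu\ge0$ and $0\le x\le3$. By \eqref{eq:F} and Claim~\ref{cl:Phi}, we have $\Theta(\nu,x)\le5+\eps$. Since $\Theta(4.7,0)>5.002$, it follows that $\nu<4.7$. If $n\ge15$, then \eqref{eq:fifteen} gives $\Theta(\nu,x)\ge\Theta(4.6,0.13)>5.01$, a contradiction.
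\end{proof}

\begin{proof}[Proof of the bound on $\omega(G^2)$ in Theorem~\ref{thm:main}]
Bounded values of $D$ are covered by increasing $C$. Apply Lemma~\ref{lem:red}, and let $K$ be a clique of $G^2$. At most $12|K|$ pairs in $K$ are nonadjacent in $\Gamma$, so $|K|\le5D+25$. At most $24|K|/(\eps D)=O(1)$ members of $K$ have more than $\eps D$ nonneighbors in $K$. Deleting them leaves a near-clique $Q$. By Claim~\ref{cl:big}, either $|Q|<4.6D$ or $Q$ covers at most 14 points. In both cases $|Q|\le\frac{14}3D$.
\end{proof}

\subsection{There is no overloaded near-clique}\label{sub:over}

In this subsection and the next, $(H,F)$ is a counterexample to Theorem~\ref{thm:core} with the fewest edges and no isolated points. Clearly $q<5D$. Deleting an edge preserves \eqref{star}, so $\Gamma-e$ is $q$-colorable for every $e$. Hence
\[
s(e):=\deg(e)-q\ge0 .
\]
Write $\delta_H$ and $\rho_H$ for the deficiency and overlap with respect to the whole set $E(H)$. Since $\deg(e)\le(5-\delta_H(e)-\rho_H(e))D$, we have
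\begin{equation}\label{eq:crit}
\frac{s(e)}D+\delta_H(e)+\rho_H(e)\le\frac13+\eps .
\end{equation}
The overlap of $e$ with respect to a subset $Q$ is at most $\rho_H(e)$.

A set of points is \emph{closed} if it contains every edge that meets it.

\begin{claim}\label{cl:closed}
A nonempty closed set of at most 14 points is a component of $H$, and it contains at most $q$ edges.
\end{claim}

\begin{proof}
Let $a$ be a point of the set, and let $dD$ be its degree. By \eqref{eq:crit}, $d\ge\frac23-\eps$. Suppose that $a$ lies in at most six heavy pairs. Then the codegrees of these pairs sum to at least $(2d-0.13)D$. By the first inequality in \eqref{eq:point}, applied to $E(H)$, some edge $e$ through $a$ has
\[
\rho_H(e)\ge\frac{(2d-0.13)^2}{6d}\ge\frac23d-0.09 .
\]
Then $\delta_H(e)+\rho_H(e)\ge1-\frac d3-0.09>0.57$, contrary to \eqref{eq:crit}.

So every point of the set lies in at least seven heavy pairs. As the set has at most 14 points, it is connected by heavy pairs and is a component of $H$. If it has 14 points, then \eqref{star} applies. Otherwise it contains at most $\frac{13}3D\le q$ edges.
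\end{proof}

\begin{definition}
A \emph{block} is a nonempty closed set $T$ of at most 14 points such that every edge inside $T$ has at least $4D$ neighbors inside $T$. An edge is \emph{ordinary} if it lies in no block. For an ordinary edge $e$, let $t(e)$ be the number of its neighbors that lie in blocks, and put
\[
g(e)=2q-\deg(e)-t(e)-2\eps D .
\]
A near-clique $Q$ of ordinary edges is \emph{overloaded} if $\sum_{e\in Q}1/g(e)>1-\eps$.
\end{definition}

By Claim~\ref{cl:closed}, distinct blocks are disjoint. The neighbors counted by $t(e)$ are neighbors in $F$. So $t(e)\le2D$ and $g(e)>2D$.

For the rest of this subsection, suppose that $Q$ is an overloaded near-clique. We use the notation of Subsection~\ref{sub:basic} for $Q$.

\begin{claim}\label{cl:V}
If $\kappa$ is a constant with $\kappa\ge28/(3\max\{\frac73,\nu-\frac23\})$, then
\begin{equation}\label{eq:V}
x\le\kappa\Bigl(\frac13-y\Bigr)+O(\eps).
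\end{equation}
\end{claim}

\begin{proof}
For $e\in Q$, let $f(e)D$ be the number of edges of $Q$ that are disjoint from $e$. Then $f(e)=\nu-3+\delta(e)+\rho(e)$ and $0\le f(e)\le2+\eps$. All but $\eps D$ of these edges are ordinary neighbors of $e$ in $F$. So $t(e)\le(2-f(e)+\eps)D$. Also $\deg(e)\le(5-\rho(e))D$. Hence $g(e)/D\ge\gamma(e)-O(\eps)$, where
\[
\gamma(e):=\frac73+\rho(e)+f(e)=\nu-\frac23+\delta(e)+2\rho(e).
\]
Let $\gamma_0=\max\{\frac73,\nu-\frac23\}$. By \eqref{eq:crit}, we have $\rho(e)\le\frac13+\eps$. So $\gamma_0\le\gamma(e)\le\frac{14}3+2\eps$, and
\[
\frac{\nu}{\gamma(e)}=1+\frac{2(\frac13-\rho(e))-\delta(e)}{\gamma(e)}\le1+\frac2{\gamma_0}\Bigl(\frac13-\rho(e)\Bigr)-\frac3{14}\delta(e)+O(\eps).
\]
Since $Q$ is overloaded, the average of the left side over $Q$ is at least $1-O(\eps)$. This gives \eqref{eq:V} for $\kappa=28/(3\gamma_0)$. It also holds for larger $\kappa$, because $\frac13-y\ge-\eps$.
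\end{proof}

\begin{claim}\label{cl:fourteen}
We have $\nu>4.32$ and $n\le14$.
\end{claim}

\begin{proof}
Suppose not. By Claim~\ref{cl:big}, $Q$ falls under one of the rows of the following table.
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}
case & $\nu_1$ & $\kappa$ & $\lambda$ & $[x_0,x_1]$ & $\Psi(x_0)>$ & $\Psi(x_1)>$\\ \hline
$\nu\le3.4$ & $3.4$ & $4$ & $1/8$ & $[0,\,1.34]$ & $0.091$ & $0.003$\\
$3.4\le\nu\le4.32$ & $4.32$ & $3.42$ & $1/6$ & $[0,\,1.15]$ & $0.003$ & $0.059$\\
$4.32\le\nu\le4.6$, $n\ge15$ & $4.6$ & $2.56$ & $1/6$ & $[0.15,\,0.86]$ & $0.007$ & $0.245$
\end{tabular}
\end{center}
Here $\Psi(z)=z-\kappa(\frac13-\Phi_\lambda(\nu_1,z))$, and the last two columns come from direct evaluation.

In each row $\kappa$ is admissible in Claim~\ref{cl:V}, so $x\le\kappa/3+O(\eps)<x_1$. Also $x\ge x_0$, where the third row uses \eqref{eq:fifteen}. Since $\Psi$ is concave, $\Psi(x)>0.003$. On the other hand, $y\ge\Phi_\lambda(\nu_1,x)$ by Claim~\ref{cl:Phi}, so \eqref{eq:V} gives $\Psi(x)\le O(\eps)$. This is a contradiction.
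\end{proof}

\begin{claim}\label{cl:est}
We have $d_a>0.46$ for every $a\in T$, and $\sum_{e\in Q}s(e)<0.17D^2$.
\end{claim}

\begin{proof}
By \eqref{eq:point}, some $e\in Q$ through $a$ has $\rho(e)\ge\frac4{13}d_a$. Then \eqref{eq:F} gives $d_a\ge\frac{13}9(\nu-4-\eps)>0.46$.

Multiply \eqref{eq:point} by $d_a$ and sum over $a$. By \eqref{eq:mom} this gives $y\ge\frac4{13}(1-\frac x3)$, that is, $\frac13-y\le\frac{1+4x}{39}$. Together with \eqref{eq:V} for $\kappa=2.56$, this gives $\frac13-y\le\frac1{28.76}+O(\eps)$. Since $n\le14$, we have $\nu\le\frac{14}3$. So \eqref{eq:crit} yields
\[
\sum_{e\in Q}s(e)\le\nu\Bigl(\frac13+\eps-y\Bigr)D^2<0.17D^2 .\qedhere
\]
\end{proof}

The next claim is the recoloring step.

\begin{claim}\label{cl:swap}
Every edge $w$ that meets $T$ has more than $(\nu-0.1)D$ neighbors in $Q$.
\end{claim}

\begin{proof}
This is clear if $w\in Q$. Suppose that $w\notin Q$ and that $w$ has $\tau D$ neighbors in $Q$, where $\tau\le\nu-0.1$. By Claim~\ref{cl:est}, $\tau>0.46$.

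Let $\varphi$ be a $q$-coloring of $\Gamma-w$. A color is \emph{free} at $u$ if it appears neither on $u$ nor on a neighbor of $u$. Call $u$ \emph{stuck} if at most one color is free at $u$. A stuck $u$ sees at least $q-2$ colors on at most $q+s(u)$ neighbors. So at most $s(u)+2$ colors are repeated on its neighbors, and at most $2s(u)+4$ of its neighbors have such a color.

Let $\mathcal C$ be the set of colors that appear on no neighbor of $w$ outside $Q$. For $c\in\mathcal C$, let $Y_c\subseteq Q$ be the set of neighbors of $w$ with color $c$. Each $Y_c$ has a stuck member. Otherwise we could recolor the independent set $Y_c$ with free colors and give $c$ to $w$.

Let $W$ be the set of nonneighbors of $w$ in $Q$. Since $|\mathcal C|\ge\tau D-s(w)$, inequality \eqref{eq:crit} gives
\[
|\mathcal C||W|\ge\Bigl(\tau-\frac13-\eps\Bigr)(\nu-\tau)D^2>0.38D^2 .
\]
For the last step, the product is concave in $\tau$, so it suffices to check $\tau=0.46$ and $\tau=\nu-0.1$, using $\nu>4.32$.

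Call $(c,z)\in\mathcal C\times W$ \emph{bad} if
\begin{enumerate}[(i)]
\item some stuck $u\in Y_c$ is nonadjacent to $z$, or has a neighbor other than $z$ with color $\varphi(z)$; or
\item $z$ is stuck and $c$ is repeated on its neighbors.
\end{enumerate}
Each $u\in Q\setminus W$ accounts for at most $\eps D+2s(u)+4$ pairs in (i). Each $z\in W$ accounts for at most $s(z)+2$ pairs in (ii). By Claim~\ref{cl:est}, fewer than $0.35D^2$ pairs are bad. Choose a pair $(c,z)$ that is not bad. Note that $z$ is adjacent to every stuck member of $Y_c$, so $\varphi(z)\ne c$.

We recolor as follows.
\begin{itemize}
\item If $z$ is not stuck, give it a free color. If $z$ is stuck, give it the color $c$. In the latter case its only neighbor with color $c$ is a stuck member of $Y_c$.
\item Give the color $\varphi(z)$ to every stuck member of $Y_c$.
\item Give every other member of $Y_c$ one of its free colors, different from the new color of $z$.
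\item Give the color $c$ to $w$.
\end{itemize}
Since $Y_c$ is independent and $z$ is not adjacent to $w$, the result is a proper $q$-coloring of $\Gamma$. This is a contradiction.
\end{proof}

By Claim~\ref{cl:swap}, an edge $w$ that meets $T$ has more than $4.2D$ neighbors in $Q$. More than $2D$ of them share a point with $w$, so all three points of $w$ lie in $T$. Therefore $T$ is a block. But the edges of $Q$ are ordinary, a contradiction. We conclude that no near-clique is overloaded.

\subsection{Coloring the minimal counterexample}\label{sub:color}

We now finish the proof of Theorem~\ref{thm:core}. Let $r=\lceil5/\eps\rceil$. Split the $q$ colors into $q_2=\lfloor q/r\rfloor$ \emph{reserved} colors and $q_1=q-q_2$ \emph{main} colors. Then $4.6D/r\le q_2\le\eps D$.

\medskip
\noindent{\bf The blocks.}
For any edge $e$, let $X(e)$ be the set of its neighbors that lie in blocks not containing $e$. These are neighbors in $F$, so $|X(e)|\le2D$. If $e$ lies in a block, then $|X(e)|\le D$ by the definition of a block.

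Using Claim~\ref{cl:closed}, add isolated dummy elements to the edge set of each block so that it has exactly $q$ elements. In each block, fix $q_2$ disjoint sets of $r$ elements. From each of these sets, independently mark one uniformly random element.

By Chernoff's bound, the number of marked elements of $X(e)$ exceeds $(|X(e)|+D/2)/r$ with probability at most $2\exp(-D/(18r))$. This event is mutually independent of all but $4rD^2$ of the other such events. By the local lemma, we may assume that none of them occurs.

Consider the adjacencies between elements of different blocks. Among the marked elements they form a graph of maximum degree at most $1.5D/r\le q_2/3$. Among the unmarked elements they form a graph of maximum degree at most $D\le q_1/3$. Apply Theorem~\ref{thm:Haxell} to the marked elements with the reserved colors, and to the unmarked elements with the main colors. After discarding the dummies, we have properly colored all edges that lie in blocks.

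\medskip
\noindent{\bf The ordinary edges.}
Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the ordinary edges. For an ordinary edge $e$, let $L(e)$ be the set of main colors that do not appear on $X(e)$. Then
\[
2|L(e)|-\deg_{\Gamma'}(e)\ge2(q_1-t(e))-(\deg(e)-t(e))\ge g(e).
\]
No near-clique is overloaded, so Theorem~\ref{thm:list} applies to $\Gamma'$ with $1/r$ in place of $\eps$. It gives a partial $L$-coloring in which every ordinary edge has at most $D/r$ uncolored neighbors.

For each uncolored edge $e$, at least $q_2-2.5D/r>2D/r$ reserved colors do not appear on $X(e)$. So we can finish greedily with reserved colors. Thus $\Gamma$ is $q$-colorable, and Theorem~\ref{thm:core} is proved.\qed

\subsection{Final step of the proof of Theorem~\ref{thm:main}}\label{sub:final}

It remains to bound $\chi(G^2)$. Again we may assume that $D$ is large. Take $H$, $F$ and the sets $A(v)$ from Lemma~\ref{lem:red}. Let $A$ be the graph on $V(G)$ that joins each $v$ to the members of $A(v)$. Every subgraph of $A$ has average degree at most 24. So $V(G)$ splits into sets $I_1,\dots,I_{25}$ that are independent in $A$.

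Let $\eta=\min\{\eps/5,10^{-4}\}$, let $M$ be a constant that is large in terms of $\eta$, and put
\[
q=\lceil M\log D\rceil,\qquad B=\Bigl\lceil\frac{14D}{3q}\Bigr\rceil,\qquad\mu=\frac DB,\qquad d=(1+\eta)\mu,\qquad j=\lceil700\mu\rceil .
\]
Then $q/5\le\mu\le3q/14$, and $q\ge(\frac{14}3-\eps)d$.

Let $P$ be the graph of the pairs of points that lie in at least $D/200$ edges of $H$. A component of $P$ with exactly 14 points contains at most $\frac{14}3D\le qB$ edges of $H$. For each such component, divide these edges into at most $q$ \emph{packets} of size at most $B$. Every other edge of $H$ is a packet by itself.

Independently for each packet, choose a uniformly random injection into $\{1,\dots,B\}$. This partitions $E(H)=V(G)$ into classes $V_1,\dots,V_B$. Let $R$ be the set of vertices $v$ that lie in the same class as some member of $A(v)$.

\begin{claim}\label{cl:split}
The partition can be chosen so that the following hold.
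\begin{enumerate}[(1)]
\item Let $Y$ be the set of edges through a point, or the set of edges through a pair of points, or a neighborhood in $F$. Then $\bigl||Y\cap V_i|-|Y|/B\bigr|\le\eta\mu$ for every $i$.
\item For every $v$ and every $h\le25$, fewer than $j$ neighbors of $v$ in $\Gamma$ lie in $R\cap I_h$.
\end{enumerate}
\end{claim}

\begin{proof}
A packet has at most one member in $V_i$. So $|Y\cap V_i|$ is a sum of independent 0--1 variables, with mean $|Y|/B\le2\mu$. Thus (1) fails for given $Y$ and $i$ with probability at most $2\exp(-\eta^2\mu/5)\le D^{-7}$.

Suppose that (2) fails for $v$ and $h$. Then there are distinct neighbors $u_1,\dots,u_j\in I_h$ of $v$ and vertices $a_l\in A(u_l)$ such that each $u_l$ lies in the class of $a_l$. Fix such $u_l$ and $a_l$. No $a_l$ belongs to $I_h$. Reveal the classes of all the $a_l$, and then those of $u_1,\dots,u_j$ in turn. Each $u_l$ falls into the required class with conditional probability at most $1/(B-2j)\le2/B$. So the probability of failure is at most
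\[
\binom{5D}{j}\Bigl(\frac{24}B\Bigr)^j\le\Bigl(\frac{120\,\mathrm e\mu}j\Bigr)^j\le2^{-j}\le D^{-7}.
\]

Each of these bad events is determined by the classes of at most $65D$ vertices. By Lemma~\ref{lem:red}(1), each vertex is involved in $O(D^3)$ events, where we ignore empty sets $Y$. A packet has at most $D$ members. So each event is mutually independent of all but $O(D^5)$ others, and the local lemma applies.
\end{proof}

Fix such a partition. By (1), the edges in $V_i$, together with $F[V_i]$, form a $d$-system. We check that it satisfies \eqref{star}. Let $T$ be a set of 14 points that is connected by pairs lying in at least $d/100$ edges of $V_i$. By (1), these pairs are edges of $P$. There are two cases.
\begin{itemize}
\item If $T$ is a component of $P$, then the edges inside $T$ form at most $q$ packets. So at most $q$ of them lie in $V_i$.
\item Otherwise some pair in $P$ has exactly one point in $T$. By (1), this pair lies in at least $\mu/400$ edges of $V_i$. So the number of edges of $V_i$ inside $T$ is at most $\frac13(14d-\mu/400)\le\frac{14}3\mu\le q$.
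\end{itemize}

Since $d$ tends to infinity with $D$, Theorem~\ref{thm:core} shows that $\Gamma[V_i]$ is $q$-colorable. The set $V_i\setminus R$ is independent in $A$. So $G^2[V_i\setminus R]$ is $q$-colorable, by Lemma~\ref{lem:red}(2).

Finally, $\Gamma[R]$ has maximum degree less than $25j$ by (2). Hence every subgraph of $G^2[R]$ has a vertex of degree at most $25j+24$. Using disjoint sets of colors on $V_1\setminus R,\dots,V_B\setminus R$ and $R$, we obtain
\[
\chi(G^2)\le qB+25j+25\le\frac{14}3D+q+25j+25=\frac{14}3D+O(\log D).
\]
Theorem~\ref{thm:main} follows.\qed

\section{Remark}\label{sec:rem}

Theorem~\ref{thm:main} and Construction~\ref{con} answer Question~\ref{ques} for $k=3$, and they answer Problem~\ref{prob} for $k=3$ up to the term $O(\log D)$. This term comes only from the random partition in Subsection~\ref{sub:final}, which deals with the edges of $G^2$ outside $\Gamma$.

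\begin{question}
Is there a constant $C$ such that $\chi(G^2)\le\frac{14}3\Delta(G)+C$ for every graph $G$ with $\mad(G)\le6$?
\end{question}

We have not determined $\alpha_k$ for any $k\ge4$. Nor do we answer the question from \cite{HKP} of whether $\chi(G^2)\le\frac52\Delta(G)$ for all 2-degenerate graphs of large maximum degree. For $k=2$ one must save a sixth of the greedy bound rather than a fifteenth. The estimates of Subsection~\ref{sub:over} are not strong enough for that.

\section{Appendix (The proof of Theorem~\ref{thm:list})}

We show that in a uniformly random partial coloring every vertex is unlikely to be uncolored, whatever happens far away from it.

Put $\theta=\eps/30$ and $p_j=\max\{\theta D,\,10D(1-\eps/4)^j\}$. Let $J$ be the least $j$ with $p_j=\theta D$. Let $s=\lfloor5/\eps\rfloor$, and put
\[
K_t=(5(t+1))^s(1-\eps)^{t-s}.
\]
Fix an integer $t$ such that $2K_t/(1-\eps/2)^t\le\eps\theta/50$. The numbers $J$ and $t$ depend only on $\eps$.

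\begin{claim}\label{cl:count}
Let $U\subseteq V(\Gamma)$ with $|U|\le5D$. The sum of $\prod_{i=1}^t1/g(u_i)$ over all ordered $t$-cliques $(u_1,\dots,u_t)$ in $U$ is at most $K_t$.
\end{claim}

\begin{proof}
Given $u_1,\dots,u_{i-1}$, let $C_i$ be the set of their common neighbors in $U$. Call $u\in C_i$ \emph{cutting} if it is nonadjacent to more than $\eps D$ other vertices of $C_i$. By hypothesis, the sum of $1/g$ over the noncutting vertices of $C_i$ is at most $1-\eps$. The sum over the cutting vertices is at most 5.

If $u_i$ is cutting, then $|C_{i+1}|<|C_i|-\eps D$. So this happens for at most $s$ indices $i$. There are at most $(t+1)^s$ choices for the set of these indices, and each choice contributes at most $5^s(1-\eps)^{t-s}$.
\end{proof}

An \emph{instance} $(\Gamma',L')$ is an induced subgraph $\Gamma'$ of $\Gamma$ with lists $L'(w)\subseteq L(w)$. For $0\le j\le J$, it is \emph{$j$-good} at $v\in V(\Gamma')$ if $|L(w)\setminus L'(w)|\le J-j$ for every $w\in V(\Gamma')$ whose distance from $v$ in $\Gamma$ is less than $j$. The function $g$ always refers to $(\Gamma,L)$.

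\begin{claim}\label{cl:spread}
Suppose that an instance is $j$-good at distinct vertices $u_1,\dots,u_m$. In a uniformly random partial coloring of the instance, they are all uncolored with probability at most $\prod_ip_j/g(u_i)$.
\end{claim}

\begin{proof}
Conditioning on a vertex being uncolored is the same as deleting it, and deletion preserves goodness at the other vertices. So for each $j$ it suffices to prove the case $m=1$. We use induction on $j$. The case $j=0$ holds because $g\le10D=p_0$.

Let $(\Gamma',L')$ be $(j+1)$-good at $v$, and write $p=p_j$. Let $Z$ be the number of its partial colorings, and let $\pi Z$ be the number in which $v$ is uncolored. For $c\in L'(v)$, let $Z_c^i$ be the number in which $v$ is uncolored and exactly $i$ neighbors of $v$ have color $c$. We first show that
\begin{equation}\label{eq:single}
Z_c^1\le(1-0.4\eps)\,p\,Z_c^0+5D^{-1/2}Z_c^2 .
\end{equation}

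Fix the set $S$ of vertices of color $c$ outside the closed neighborhood of $v$. Let $U$ be the set of neighbors $u$ of $v$ in $\Gamma'$ that have $c\in L'(u)$ and have no neighbor in $S$. Form a new instance by deleting $S\cup\{v\}$ and removing $c$ from every list. It is $j$-good at every vertex of $U$. Let $Z'$ be the number of its partial colorings. Let $X$ be the set of uncolored vertices of $U$ in a uniformly random one, and let $\bar e(X)$ be the number of nonadjacent pairs in $X$.

Let $I\subseteq U$ be independent. The partial colorings of $(\Gamma',L')$ in which $v$ is uncolored and the class of $c$ is $S\cup I$ correspond to the partial colorings of the new instance in which $I$ is uncolored. So the contributions of $S$ to $Z_c^0$, $Z_c^1$ and $Z_c^2$ are
\[
Z',\qquad Z'\,\mathbb E|X|,\qquad Z'\,\mathbb E\,\bar e(X).
\]

Let $\mathcal B$ be the event that $|X|\ge(1-\eps/2)p$ and $\bar e(X)<D^{3/2}$. If $\mathcal B$ occurs, then $|X|\ge\theta D/2$. As $D$ is large, at least half of the $|X|^t$ sequences of $t$ elements of $X$ are then ordered $t$-cliques. By induction and Claim~\ref{cl:count}, the expected number of ordered $t$-cliques in $X$ is at most $p^tK_t$. Hence
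\[
\Pr(\mathcal B)\le\frac{2K_t}{(1-\eps/2)^t}\le\frac{\eps\theta}{50}.
\]
Since $|X|\le5D$, we always have
\[
|X|\le(1-\eps/2)p+5D\cdot\mathbf 1_{\mathcal B}+5D^{-1/2}\bar e(X).
\]
Take expectations, use $p\ge\theta D$, and sum over $S$. This proves \eqref{eq:single}.

Now consider any partial coloring, and let $m_c$ be the number of neighbors of $v$ with color $c$. Then
\[
\sum_{c\in L'(v)}\max\{2-m_c,0\}\ge2|L'(v)|-\deg(v)\ge g(v)-2J .
\]
Summing over the colorings in which $v$ is uncolored gives
\[
(g(v)-2J)\pi Z\le\sum_c(2Z_c^0+Z_c^1).
\]
The number $Z_c^0$ also counts the colorings in which $v$ has color $c$, so $\sum_cZ_c^0\le Z$. Since $v$ has at most $5D$ neighbors, $\sum_cZ_c^2\le\frac52D\pi Z$. By \eqref{eq:single},
\[
\bigl(g(v)-2J-12.5\sqrt D\bigr)\pi\le2+(1-0.4\eps)p .
\]
Since $g(v)\ge D$, $p\ge\theta D$ and $D$ is large, it follows that $g(v)\pi\le(1-\eps/4)p\le p_{j+1}$.
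\end{proof}

Finally, choose a uniformly random partial $L$-coloring of $\Gamma$. Let $\mathcal B_v$ be the event that $v$ has at least $m=\lceil\eps D\rceil$ uncolored neighbors. Condition on the coloring outside the ball of radius $J+1$ around $v$. Inside the ball we then have a uniformly random partial coloring of an instance in which only the vertices at distance $J+1$ from $v$ have lost colors. This instance is $J$-good at every neighbor of $v$. By Claim~\ref{cl:spread}, the conditional probability of $\mathcal B_v$ is at most
\[
\binom{\lfloor5D\rfloor}{m}\theta^m\le\Bigl(\frac{5\,\mathrm e\theta}{\eps}\Bigr)^m\le2^{-\eps D}.
\]
The conditioning determines $\mathcal B_w$ for every $w$ at distance more than $J+2$ from $v$. There are at most $(5D)^{J+3}$ other vertices $w$. By the local lemma, with positive probability no event $\mathcal B_v$ occurs. This proves Theorem~\ref{thm:list}.\qed

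\end{document}
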